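\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rat}{\mathbf{Rat}_d}
\newcommand{\Ratm}{\mathbf{Rat}_d^{\boldsymbol\mu}}
\newcommand{\Pol}{\mathbf{Pol}_d^{\boldsymbol\mu}}

\begin{document}
\title[Transversality by explicit variations]{Transversality for critical
relations of rational maps: a proof by explicit variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the theorem of Levin, Shen and van Strien on the
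transversal unfolding of critical relations. It consists of evaluating a
linear dependence on two explicit families of rational functions, and then
counting dimensions.
\end{abstract}
\maketitle

\section{Introduction}

In this note we simplify the proof of the transversality theorem of Levin,
Shen and van Strien \cite{LSS}. Let $\Ratm$ be the space of rational maps of
degree $d\ge2$ with exactly $\nu$ critical points, of multiplicities
$\boldsymbol\mu=(\mu_1,\dots,\mu_\nu)$. For $f\in\Ratm$, let $\zeta(f)$ be the
largest number of critical points whose orbits are infinite and pairwise
disjoint. The theorem, stated in full as Theorem~\ref{thm:main}, says that if
$f$ is not a flexible Latt\`es map, then among the equations
\[
g^m(c_i(g))=g^n(c_j(g)),\qquad g\in\Ratm,
\]
which hold at $g=f$ there are $\nu-\zeta(f)$ with independent differentials.
Not every equation is suitable. For $f_t(z)=z^2+t$ at $t=-1$, the function
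$f_t^2(0)=t^2+t$ has a simple zero, whereas $f_t^3(0)-f_t(0)=(t^2+t)^2$ has a
double one. Any collection which is \emph{full}, in the sense of
Definition~\ref{def:full}, gives the expected rank.

Early transversality results are due to Douady and Hubbard \cite{DH1} and to
Tsujii \cite{Tsu} for the quadratic family, and to van Strien \cite{Str} for
Misiurewicz maps. Epstein \cite{Ep} developed a general theory in
Teichm\"uller space. Buff and Epstein \cite{BE} treated strictly preperiodic
simple critical points by a residue pairing between vector fields and quadratic
differentials; see also \cite{FG,GOV}. Levin \cite{Le1,Le2} treated summable
critical points, using identities for the push-forward operator in coordinates
given by the critical values; see also \cite{Ast}.

We keep the scheme of \cite{Le1,Ep,BE,LSS}: a linear dependence gives a
quadratic differential which is fixed by push-forward, and Thurston's
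contraction argument \cite{DH2} shows that it vanishes. One has to produce the
differential, and to show that its vanishing makes the dependence trivial. In
\cite{LSS} the first task is done with quasiconformal deformations, followed by
a limiting argument if $f$ fixes $\infty$. The second is done by constructing a
collection of relations subject to six combinatorial conditions and analysing
poles case by case.

Here the velocities of the points on the critical orbits are taken as
additional unknowns, with one linear equation $E_a=0$ for each step
$a\mapsto f(a)$. On a variation of the form $X\circ f-f'Y$, the form $E_a$ has
the value $(X-Y)(f(a))$. Two choices of rational functions $X,Y$ then give
integrability and invariance of the differential, in one line each. The second
task disappears almost entirely: all the $E_a$ are independent, and the number
$\zeta(f)$ enters only as the growth rate of the critical orbits, so that no
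relations have to be selected. We need no quasiconformal maps, Teichm\"uller
spaces, coordinates on $\Ratm$, or local analysis of the push-forward at
critical values. Multiple critical points and shared critical values do not
give separate cases.

Several ingredients are borrowed. Marking two finite sets $A\subset B$ is
Epstein's idea, and Theorem~\ref{thm:general} is the counterpart in $\Ratm$ of
his theorem that the deformation space is smooth of dimension
$\#(B\setminus A)$. The second family in Lemma~\ref{lem:test} is a variation of
Schiffer's type. It can be read off from the formula for the push-forward of
the Cauchy kernel in \cite{LSY,Mak} and \cite[Section 2]{Le2}, although we use
much less than that formula. Lemma~\ref{lem:manifold} rests on interpolation,
as does \cite[Section 2]{LSS}, where the idea is credited to Douady and
Sentenac. Lemma~\ref{lem:lattes} is classical \cite{DH2}. All three lemmas are
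proved below, and no result from dynamics is assumed.

The proof of the theorem consists of Section~\ref{sec:tangent},
Subsections~\ref{sub:count} and~\ref{sub:full}, and Section~\ref{sec:proof}.
Subsection~\ref{sub:extra} recovers two companion statements from \cite{LSS},
and Section~\ref{sec:poly} deals with polynomials.

\section{Varying a rational map with prescribed multiplicities}
\label{sec:tangent}

Let $f=P/Q\in\Ratm$, with $P,Q$ coprime and with critical set
$C=\{c_1,\dots,c_\nu\}$. The critical orbits are countable, so after a M\"obius
conjugacy we may assume that
\begin{equation}\label{eq:normal}
f^m(c_i)\ne\infty\qquad\text{for all $i$ and all $m\ge0$}.
\end{equation}
A tangent vector at $f$ to the space $\Rat$ of all rational maps of degree $d$
is a function $u=\partial_tf_t|_{t=0}=(\dot PQ-P\dot Q)/Q^2$. It is zero only
if $(\dot P,\dot Q)$ is proportional to $(P,Q)$. Since $\dim\Rat=2d+1$, it
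follows that
\begin{equation}\label{eq:TRat}
T_f\Rat=\{S/Q^2:\ S\text{ is a polynomial of degree at most }2d\}.
\end{equation}
For $g$ near $f$, let $c_i(g)$ be the simple zero of $g^{(\mu_i)}$ near $c_i$.
It is holomorphic in $g$, and we write $\dot c_i(u)$ for its derivative in the
direction $u$.

\begin{lemma}\label{lem:manifold}
Near $f$, the space $\Ratm$ is an embedded submanifold of $\Rat$ of dimension
$\nu+3$, with tangent space
\[
T=\{u\in T_f\Rat:\ u^{(j)}(c_i)=0\text{ for all $i$ and }1\le j<\mu_i\}.
\]
The differentials $u\mapsto u(c_i)$ of the $\nu$ critical values are
independent on $T$.
\end{lemma}

\begin{proof}
A map $g$ near $f$ has $\mu_i$ critical points near $c_i$, counted with
multiplicity. So it lies in $\Ratm$ exactly when $g^{(j)}(c_i(g))=0$ for all
$i$ and $1\le j<\mu_i$. For $0\le j\le\mu_i$, the differential of
$g\mapsto g^{(j)}(c_i(g))$ is
\begin{equation}\label{eq:jet}
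u^{(j)}(c_i)+f^{(j+1)}(c_i)\,\dot c_i(u).
\end{equation}
For $j<\mu_i$ this is just $u^{(j)}(c_i)$. As $Q(c_i)\ne0$ and
$\sum\mu_i=2d-2$, Hermite interpolation and \eqref{eq:TRat} show that the
$2d-2$ forms $u^{(j)}(c_i)$, $0\le j<\mu_i$, are independent. Now apply the
implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:test}
Let $(X,Y)$ be one of the following pairs of rational functions of $w$:
\begin{enumerate}
\item[(i)] $X=0$, and $Y=1$, $w$ or $w^2$;
\item[(ii)] $\displaystyle X=\frac1{z-w}$ and
$\displaystyle Y=\sum_{f(y)=z}\frac1{f'(y)^2}\,\frac1{y-w}$, where $z\in\C$ and
$z\notin f(C)\cup\{f(\infty)\}$.
\end{enumerate}
Then $u=X\circ f-f'Y$ lies in $T$, and $\dot c_i(u)=Y(c_i)$ for all $i$.
\end{lemma}

\begin{proof}
The polynomial $W=Q^2f'=P'Q-PQ'$ has degree at most $2d-2$. So in case (i),
$Q^2u=-WY$ is a polynomial of degree at most $2d$. In case (ii),
\[
Q^2u=\frac{Q^3}{zQ-P}-WY
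\]
is $O(w^{2d})$ at infinity, because $zQ-P$ has degree $d$. Its only possible
finite poles are simple ones at the points $y\in f^{-1}(z)$. There $X\circ f$
and $f'Y$ both have residue $-1/f'(y)$, so these poles cancel. Thus
$u\in T_f\Rat$ in both cases, by \eqref{eq:TRat}.

Near $c_i$, the function $u'+Yf''=(X'\circ f-Y')f'$ vanishes to order at least
$\mu_i$, and hence so does $u'+Y(c_i)f''$. That is,
\[
u^{(j)}(c_i)+f^{(j+1)}(c_i)\,Y(c_i)=0\qquad(1\le j\le\mu_i).
\]
The cases $j<\mu_i$ give $u\in T$. The case $j=\mu_i$ gives
$\dot c_i(u)=Y(c_i)$, since \eqref{eq:jet} vanishes for $j=\mu_i$ by the
definition of $c_i(g)$.
\end{proof}

\section{Transversality theorems for rational maps}\label{sec:results}

A \emph{critical relation} of $f$ is a quadruple $(i,j;m,n)$ with $m,n\ge0$,
$m+n>0$ and $f^m(c_i)=f^n(c_j)$. The map $f$ is a \emph{flexible Latt\`es map}
if, after a M\"obius conjugacy,
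\begin{equation}\label{eq:lattes}
f(\wp(t))=\wp(st+b),\qquad s\in\Z,\quad 2b\in\Lambda,
\end{equation}
where $\wp$ is the Weierstrass function of a lattice $\Lambda\subset\C$. The
following is \cite[Theorem 3.2]{LSS}, together with its extension there to all
full collections.

\begin{theorem}\label{thm:main}
Let $f\in\Ratm$ be a map which is not a flexible Latt\`es map, and put
$N=\nu-\zeta(f)$. Then $f$ has critical relations $(i_k,j_k;m_k,n_k)$,
$k=1,\dots,N$, such that the Jacobian of
\begin{equation}\label{eq:R}
\Ratm\ni g\mapsto
\Bigl(\sigma\bigl(g^{m_k}(c_{i_k}(g))\bigr)
-\sigma\bigl(g^{n_k}(c_{j_k}(g))\bigr)\Bigr)_k
\end{equation}
has rank $N$ at $g=f$, for every M\"obius transformation $\sigma$ which is
finite at the points $f^{m_k}(c_{i_k})$. The rank is also $N$ if
\eqref{eq:R} is formed from any finite full collection of critical relations.
\end{theorem}

\begin{remark}\label{rem:sigma}
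The two sides of a critical relation have the same value at $g=f$. The
difference of their derivatives is therefore a linear map from $T$ to the
tangent line of the sphere at that point. A row of the Jacobian of
\eqref{eq:R} is such a map followed by the isomorphism $D\sigma$. So its kernel
does not depend on $\sigma$, and the theorem is invariant under conjugacy. We
may thus assume \eqref{eq:normal} and take $\sigma=\mathrm{id}$, which we do
until Section~\ref{sec:poly}.
\end{remark}

\subsection{Full collections of critical relations}

Given a collection $\F$ of critical relations, let $\sim_\F$ be the equivalence
relation on pairs $(i,m)$ generated by $(i,m+k)\sim_\F(j,n+k)$ for
$(i,j;m,n)\in\F$ and $k\ge0$.

\begin{definition}[\cite{LSS}]\label{def:full}
The collection $\F$ is \emph{full} if for each critical relation $(i,j;m,n)$ of
$f$ there is $k\ge0$ with $(i,m+k)\sim_\F(j,n+k)$ and with
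$f^{m+k'}(c_i)\notin C$ for $0\le k'<k$.
\end{definition}

\begin{remark}
Although the proof does not need it, a full collection with exactly $N$ members
is easy to find. For $i=1,\dots,\nu$ in turn, follow the orbit of $c_i$ up to
the first time $m_i\in\{1,2,\dots,\infty\}$ at which it meets a critical point
or a point already visited. The points $f^n(c_j)$, $0\le n<m_j$, are distinct.
If $m_i<\infty$, then $f^{m_i}(c_i)$ is one of them, and we put this relation
in $\F$. By induction on $m$, each pair $(i,m)$ is equivalent to a pair $(j,n)$
with $n<m_j$, so $\F$ is full, with $k=0$. The disjoint infinite orbits with
$m_i=\infty$ contain all but finitely many points of the critical orbits. So
there are $\zeta(f)$ of them, and $\#\F=N$.
\end{remark}

\subsection{A more general theorem}

Let $A\supset C$ be a finite set such that $B=A\cup f(A)$ lies in $\C$. We let
the points of $B$ move with velocities $\xi\in\C^B$, which are arbitrary except
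at the critical points:
\[
V=\{(u,\xi)\in T\times\C^B:\ \xi(c_i)=\dot c_i(u)\text{ for all }i\}.
\]
By Lemma~\ref{lem:manifold}, $\dim V=3+\#B$. For $a\in A$, the step
$a\mapsto f(a)$ persists to first order when the linear form
\[
E_a(u,\xi)=u(a)+f'(a)\,\xi(a)-\xi(f(a))
\]
vanishes. We call a rational function $q$ \emph{invariant} if
$f_*(q\,dz^2)=q\,dz^2$, that is, if
\begin{equation}\label{eq:inv}
q(z)=\sum_{f(y)=z}\frac{q(y)}{f'(y)^2}
\qquad\text{for all but finitely many }z.
\end{equation}

\begin{theorem}\label{thm:general}
Suppose that $\sum_{a\in A}\alpha_aE_a=0$ on $V$, where $\alpha_a\in\C$. Then
\[
q(z)=\sum_{a\in A}\frac{\alpha_a}{z-f(a)}
\]
is invariant. If $f$ is not a flexible Latt\`es map, then every $\alpha_a$ is
zero.
\end{theorem}

\section{Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general}}

Write $x_{i,m}=f^m(c_i)$, and let $\dot x_{i,m}(u)$ be the derivative of
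$g\mapsto g^m(c_i(g))$ in the direction $u\in T$. The chain rule gives
\begin{equation}\label{eq:chain}
\dot x_{i,0}=\dot c_i,\qquad
\dot x_{i,m+1}(u)=u(x_{i,m})+f'(x_{i,m})\,\dot x_{i,m}(u).
\end{equation}
The differential of the relation $(i,j;m,n)$ is $\dot x_{i,m}-\dot x_{j,n}$.
Let $K\subset T$ be the common kernel of the differentials of all critical
relations of $f$.

\subsection{Counting dimensions}\label{sub:count}

For $l\ge1$, let $K_l\subset T$ be the common kernel for the relations with
$m,n\le l$. We apply Theorem~\ref{thm:general} to
\[
A=A_l=\{x_{i,m}:\ 1\le i\le\nu,\ 0\le m<l\},\qquad B=A_{l+1}.
\]
By \eqref{eq:chain}, a pair $(u,\xi)\in V$ satisfies $E_a=0$ for all $a\in A$
if and only if $\xi(x_{i,m})=\dot x_{i,m}(u)$ for all $i$ and all $m\le l$.
Given $u$, such a $\xi$ exists precisely when $u\in K_l$, and it is then
unique. The forms $E_a$ are independent, so
\[
\dim K_l=\dim V-\#A=3+\#A_{l+1}-\#A_l.
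\]
The spaces $K_l$ decrease, so they equal $K$ for large $l$. Hence
$\#A_l=(\dim K-3)\,l+O(1)$. On the other hand, take $\zeta(f)$ disjoint
infinite critical orbits. By maximality, every other critical orbit is finite
or falls into one of them, so $\#A_l=\zeta(f)\,l+O(1)$. Therefore
\begin{equation}\label{eq:dimK}
\dim K=\zeta(f)+3.
\end{equation}
Since $\dim T=\nu+3$, the differentials of the critical relations span a space
of dimension $N$. Any basis chosen among them proves the first assertion of
Theorem~\ref{thm:main}.

\subsection{The rank of a full collection}\label{sub:full}

Let $\F$ be full, and let $u\in T$ be annihilated by the differentials of its
members. By \eqref{eq:chain}, every critical relation satisfies
\[
\dot x_{i,m+k}-\dot x_{j,n+k}
=Df^k(x_{i,m})\,(\dot x_{i,m}-\dot x_{j,n})\qquad(k\ge0).
\]
Applied to the members of $\F$, this shows that
$\dot x_{i,m}(u)=\dot x_{j,n}(u)$ whenever $(i,m)\sim_\F(j,n)$. Now apply it to
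an arbitrary critical relation, with $k$ as in Definition~\ref{def:full}. The
left side vanishes at $u$ and $Df^k(x_{i,m})\ne0$, so $u\in K$. Thus the
Jacobian formed from $\F$ has kernel $K$, and it has rank $N$ by
\eqref{eq:dimK}. This proves Theorem~\ref{thm:main}.\qed

\subsection{Two further consequences}\label{sub:extra}

These are Theorems 3.3 and 3.1 of \cite{LSS}. For a critical relation
$(i,j;m,n)$ put
\[
q_{i,j;m,n}(z)=\sum_{r=1}^m\frac{Df^{m-r}(x_{i,r})}{z-x_{i,r}}
-\sum_{r=1}^n\frac{Df^{n-r}(x_{j,r})}{z-x_{j,r}}.
\]
This function is zero if $m=n=1$.

\begin{coro}\label{cor:q}
Let $(i_k,j_k;m_k,n_k)$ be finitely many critical relations, and suppose that
$\sum_k\lambda_k(\dot x_{i_k,m_k}-\dot x_{j_k,n_k})=0$ on $T$, with the
$\lambda_k$ not all zero. Then $q=\sum_k\lambda_kq_{i_k,j_k;m_k,n_k}$ is
invariant, and $q=0$ unless $f$ is a flexible Latt\`es map. If the unoriented
edges $\{i_k,j_k\}$ with $m_k=n_k=1$ form no cycle, then $\lambda_k\ne0$ for
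some $k$ with $(m_k,n_k)\ne(1,1)$.
\end{coro}

\begin{proof}
Take $A=A_l$ with $l$ large. By \eqref{eq:chain} and induction on $m\le l$, we
have on $V$
\[
\dot x_{i,m}(u)-\xi(x_{i,m})
=\sum_{r=1}^mDf^{m-r}(x_{i,r})\,E_{x_{i,r-1}}(u,\xi).
\]
Substitute this in the given dependence. The terms $\xi(x_{i_k,m_k})$ and
$\xi(x_{j_k,n_k})$ cancel, and we obtain $\sum\alpha_aE_a=0$ with
$\sum\alpha_a/(z-f(a))=q(z)$. So Theorem~\ref{thm:general} applies. Finally,
the relation $(i,j;1,1)$ has differential $u(c_i)-u(c_j)$. By
Lemma~\ref{lem:manifold}, such forms are independent when the edges form no
cycle.
\end{proof}

The non-cyclic condition of \cite{LSS} has to be read without orientation, as
it is here, since $(1,2;1,1)$, $(2,3;1,1)$ and $(1,3;1,1)$ are dependent.

\begin{coro}\label{cor:hyp}
If $f^m(c_i)=c_j$ with $m>0$, then $f$ is not a flexible Latt\`es map, and
$g^m(c_i(g))=c_j(g)$ defines a smooth hypersurface of $\Ratm$ near $f$.
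\end{coro}

\begin{proof}
Compare local degrees in \eqref{eq:lattes}. The branch values of $\wp$ form a
forward invariant set, which contains the critical values of a flexible
Latt\`es map and none of its critical points. So $f$ is not such a map. Since
$q_{i,j;m,0}$ has residue $1$ at $c_j$, Corollary~\ref{cor:q} shows that
$\dot x_{i,m}-\dot c_j\ne0$.
\end{proof}

\section{A proof of Theorem~\ref{thm:general}}\label{sec:proof}

We first prove the classical lemma which accounts for the exceptional maps. It
uses the uniformisation of cubics \cite[Theorem VI.5.1]{Sil}: if
$4z^3-g_2z-g_3$ has distinct roots, then there is a lattice whose Weierstrass
function satisfies $(\wp')^2=4\wp^3-g_2\wp-g_3$.

\begin{lemma}\label{lem:lattes}
Let $q\ne0$ be an invariant rational function with only simple poles, such that
$q(z)=O(z^{-4})$ at infinity. Then $f$ is a flexible Latt\`es map.
\end{lemma}

\begin{proof}
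Integrating with respect to area and changing variables, we have
\[
\int_\C|q|\le\int_\C\sum_{f(y)=z}\frac{|q(y)|}{|f'(y)|^2}=\int_\C|q|<\infty.
\]
So, for $z$ outside a finite set, each term in \eqref{eq:inv} has the same
argument as the sum. The rational function $(q\circ f)(f')^2/q$ is therefore
positive outside a finite set, and hence constant. By \eqref{eq:inv} the
constant is $d$. Thus $\omega=q\,dz^2$ satisfies $f^*\omega=d\cdot\omega$.

On the sphere put $e(z)=2+\operatorname{ord}_z\omega\ge1$. Then
$e(y)=\deg_y(f)\,e(f(y))$. If $Z$ is the set where $e$ is maximal, it follows
that each point of $Z$ has $d$ distinct preimages, all in $Z$. So $Z$ is
infinite, and the maximum is $2$. Hence $\omega$ has no zeros and, having
degree $-4$, it has four simple poles. After a M\"obius conjugacy and a
rescaling of $\omega$ we have $\omega=dz^2/(4z^3-g_2z-g_3)$. Then
$\wp^*\omega=dt^2$ for the Weierstrass function of a lattice $\Lambda$.

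On a suitable small disc, write $f\circ\wp=\wp\circ L$ with $L$ holomorphic.
Then $(L')^2=d$, so $L(t)=st+b$ with $s=\pm\sqrt d$, and
$f(\wp(t))=\wp(st+b)$ holds on all of $\C$. The left side is
$\Lambda$-periodic, so $s\Lambda\subset\Lambda$, and the real number $s$ is an
integer. It is also even, so $\wp(st+b)=\wp(st-b)$ and $2b\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $X,Y$ and $u$ as in Lemma~\ref{lem:test}, where in case (ii) we also
require $z\notin B\cup f(B)$, so that $X$ and $Y$ are finite on $B$. Then
$(u,Y|_B)\in V$ and $E_a(u,Y|_B)=X(f(a))-Y(f(a))$. Hence
\[
\sum_{a\in A}\alpha_aX(f(a))=\sum_{a\in A}\alpha_aY(f(a)).
\]
In case (i) this says that $\sum\alpha_af(a)^k=0$ for $k=0,1,2$, so
$q(z)=O(z^{-4})$. In case (ii) it is exactly \eqref{eq:inv}, so $q$ is
invariant.

Suppose that $f$ is not a flexible Latt\`es map. Then $q=0$ by
Lemma~\ref{lem:lattes}, which means that the $\alpha_a$ add up to zero on each
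fibre of $f|_A$. The terms $\xi(f(a))$ therefore drop out of
$\sum\alpha_aE_a$, and
\[
\sum_{a\in A}\alpha_a\bigl(u(a)+f'(a)\,\xi(a)\bigr)=0\qquad\text{on }V.
\]
For $a\in A\setminus C$, take $u=0$ and let $\xi$ be the indicator function of
$a$. This gives $\alpha_a=0$. What remains is $\sum_i\alpha_{c_i}u(c_i)=0$ for
all $u\in T$, so $\alpha_{c_i}=0$ by Lemma~\ref{lem:manifold}.
\end{proof}

\section{The case of polynomials}\label{sec:poly}

Now let $\sum\mu_i=d-1$, and let $\Pol$ be the space of polynomials of degree
$d$ whose finite critical points have multiplicities $\mu_1,\dots,\mu_\nu$. It
is a manifold of dimension $\nu+2$, with local coordinates the critical points,
the leading coefficient and the constant term. We recover
\cite[Theorem 6.1]{LSS}.

\begin{theorem}
Every $f\in\Pol$ has $\nu-\zeta(f)$ relations between its finite critical
points whose differentials are independent on $T_f\Pol$.
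\end{theorem}

\begin{proof}
Regard $f$ as a rational map with the additional critical point $\infty$. This
point is fixed, so $\zeta(f)$ is unchanged, and $f$ is not a flexible Latt\`es
map by Corollary~\ref{cor:hyp}. By Remark~\ref{rem:sigma} and \eqref{eq:dimK},
the common kernel $K$ of all its relations has dimension $\zeta(f)+3$. Let
$K'\subset T_f\Pol$ be the common kernel of the relations between finite
critical points. The remaining relations involve only $\infty$ and hold
identically on $\Pol$, so $K'\subset K$. An infinitesimal conjugacy which moves
$\infty$ lies in $K$ but not in $K'$. Hence $\dim K'\le\zeta(f)+2$, and $K'$
has codimension at least $\nu-\zeta(f)$ in $T_f\Pol$.
\end{proof}

\end{document}
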